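\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\II}{I\!I}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Note}

\begin{document}

\begin{center}
\begin{large}
\textbf{Frobenius splitting of jet schemes of flag varieties}
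\end{large}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 3ex

\begin{small}
\textbf{Abstract:}
Let $J^n(X)$ be the variety of $k[t]/(t^n)$-valued points of a flag variety $X$. For $X$ of type $A$ we prove that $J^n(X)$ is Frobenius split for all $n$ if and only if $X$ is a Grassmannian. For complete flags in dimension $N\geq10$ it is split if and only if $n\leq2$, and for smaller $N$ we decide all but $17$ pairs $(N,n)$. In characteristic zero the same computation shows that the natural normal compactification of $J^n(X)$ is not Du Bois whenever our numerical obstruction to splitting holds. We deduce that a component of Lusztig's nilpotent variety of type $A$ may have a dense orbit and still have a normalization which is not Du Bois.
\end{small}

\tableofcontents

\section*{Introduction}
The subject of this paper is the Frobenius splitting of jet schemes of flag varieties. For a variety $X$ over an algebraically closed field $k$ we write $J^n(X)$ for the scheme of $k[t]/(t^n)$-valued points of $X$. Thus $J^1(X)=X$, and $J^2(X)$ is the tangent bundle. If $X=G/P$ then $J^n(X)$ is a homogeneous space for the truncated current group $G(k[t]/(t^n))$.

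In positive characteristic several of these spaces are known to be split. For $n=1$ this is the theorem of Mehta and Ramanathan \cite{MR}. The case $n=2$ is tied to Wahl's conjecture on Gaussian maps. Lakshmibai, Mehta and Parameswaran \cite{LMP} conjectured that $X\times X$ has a splitting of maximal multiplicity along the diagonal. Lauritzen and Thomsen \cite{LT} constructed one in type $A$, and deduced that the tangent bundle is split. If $X$ is a Grassmannian then every $J^n(X)$ is open in an affine Schubert variety, and so is split (\cite{Mat}, \cite{Fa}). Finally Kato \cite{Ka} split the semi-infinite flag manifolds, which are built from jets of infinite order. These results raise the question whether all the $J^n(X)$ are split. We know of no earlier answer for $n\geq3$, even for complete flags in dimension three.

The same question occurs in the study of Springer fibers. The Springer fiber of a nilpotent matrix with $N$ Jordan blocks of size $n$ contains the space $J^n$ of the complete flag variety of $k^N$ as an open subset. Its closure is one of the Bala--Carter components studied by Fresse \cite{Fr}. Fresse and Melnikov \cite{FM} found the Jordan types for which all components are smooth. For matrices of square zero Perrin and Smirnov \cite{PS} proved that all components are split, and that in characteristic zero they have rational singularities (see also \cite{Be}). These works leave open whether the last two properties persist for other Jordan types, for instance after normalization and in the presence of a dense orbit.

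We answer these questions in the negative. In type $A$ the Grassmannians are the only flag varieties all of whose jet schemes are split. For complete flags in dimension at least $10$ the splitting fails for every $n\geq3$ and in every positive characteristic. Hence neither the theorem of \cite{LT} nor the splitting theorem of \cite{PS} extends from $n=2$ to $n=3$. For every simple group of type other than $A_1$ and $G_2$ the variety $J^n(G/B)$ is not split when $n\geq10$. Our method gives obstructions and does not construct splittings. For this reason it leaves $17$ small cases of complete flags in type $A$ undecided, and outside type $A$ it does not give a classification.

The proof compactifies $J^n(X)$ by flags of submodules. The boundary has codimension at least two, by a dimension count of the kind used by Borho and MacPherson \cite{BM}. So the anticanonical bundle extends, and we compute its weights for the rotation $t\mapsto\gamma t$. As soon as the flags have three steps and $n$ is large, all the weights at fixed points are positive, and this is incompatible with a splitting. The last step combines the Hilbert--Mumford criterion with a global form of the test of Flenner \cite{Fl} and Watanabe \cite{W} for graded singularities.

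\vskip 1.5ex

The contents of the sections are as follows. Section \ref{sec:jets} constructs the compactification, estimates its boundary (Proposition \ref{prop:boundary}) and identifies its anticanonical bundle. Section \ref{sec:weights} bounds the weights from below by an explicit number $\delta$ (Proposition \ref{prop:weights}), and states the conditions I ($\delta\geq0$) and \II\ ($\delta>0$). Section \ref{sec:splitting} contains the main results. These are the classification in type $A$ (Theorem \ref{th:typeA}), the case of complete flags (Theorem \ref{th:complete}) and the extension to other types (Theorem \ref{th:other}). In section \ref{sec:sing} we work in characteristic zero. We show that the compactification does not have rational singularities under the condition I, and is not Du Bois under the condition \II\ (Theorem \ref{th:sing}). Section \ref{sec:springer} transfers these conclusions to Lusztig's nilpotent variety and to Springer fibers (Theorem \ref{th:springer}). Numerical examples are collected in the appendix.

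\section{Jet schemes of flag varieties}\label{sec:jets}
Until section \ref{sec:splitting} the characteristic of $k$ is arbitrary. Varieties are given their reduced structure, and $n\geq2$ unless the contrary is stated.

\subsection{Flags of submodules}
We set $R=k[t]/(t^n)$. The scheme $J^n(X)$ represents the functor $S\mapsto X(S\times\Spec R)$. If $X$ is smooth and irreducible then so is $J^n(X)$, and its dimension is $n\dim X$. We denote by $\pi:J^n(X)\to X$ the reduction modulo $t$.

Fix $r\geq2$ and positive integers $m_1,\dots,m_r$. We set
\[
d_j=m_1+\dots+m_j,\qquad N=d_r,
\]
and denote by $e_i$ the $i$-th elementary symmetric function of $m_1,\dots,m_r$. Thus $e_1=N$, and $e_3=0$ if and only if $r=2$. Let $X$ be the variety of flags
\[
S_1\subset\dots\subset S_{r-1}\subset k^N,\qquad\dim S_j=d_j.
\]
It has dimension $e_2$. When all $m_a$ are equal to $1$ we write $X=\Fl_N$.

\begin{definition}
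Let $E=R^N$. We denote by $Z$ the projective variety of flags of $R$-submodules
\[
0=L_0\subset L_1\subset\dots\subset L_r=E,\qquad\dim_kL_j=nd_j.
\]
It is closed in a flag variety of the vector space $E$, and is called a \textit{Steinberg variety}.
\end{definition}

Since $R$ is self-injective, a free submodule of $E$ is a direct summand. Hence the points of $J=J^n(X)$ are the flags in which every $L_j$ is free. Freeness is the open condition $\dim L_j/tL_j\leq d_j$. Moreover a family of $R$-modules which is flat over a base $S$ and has free fibers is locally free over $S\times\Spec R$. Therefore $J$ is an open subvariety of $Z$.

\begin{definition}
We denote by $\bar J$ the closure of $J$ in $Z$, and by $Y=Y_n$ the normalization of $\bar J$. As $J$ is smooth, it is also an open subset of $Y$.
\end{definition}

\subsection{The boundary}
Let $Q$ be a finite dimensional $k[t]$-module on which $t$ is nilpotent. The \textit{Springer fiber} $\calb(Q)$ is the variety of complete flags of submodules of $Q$. For nonnegative integers $a_1,\dots,a_s$ with sum $\dim Q$, the \textit{Spaltenstein variety} $\cals(Q,a)$ consists of the flags $0=F_0\subset\dots\subset F_s=Q$ such that $tF_i\subset F_{i-1}$ and $\dim F_i/F_{i-1}=a_i$. We use the following result of Spaltenstein \cite{Sp}.

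\begin{proposition}\label{prop:spal}
{\rm (1)} $\dim\calb(Q)=\sum_{l\geq1}\binom{c_l}{2}$, where $c_l=\dim\ker t^l/\ker t^{l-1}$.

\vskip 1ex
\noindent
{\rm (2)} Every component of $\cals(Q,a)$ has dimension $\dim\calb(Q)-\sum_i\binom{a_i}{2}$.
\end{proposition}

If $Q$ is an $R$-module of dimension $nm$ then $c_1+\dots+c_n=nm$. By strict convexity
\begin{equation}\label{eqn:convex}
\dim\calb(Q)\geq n\binom m2,\quad\mbox{with equality if and only if $Q$ is free.}
\end{equation}

\begin{proposition}\label{prop:boundary}
We have $\dim(Z\setminus J)\leq\dim J-2$. In particular $Y\setminus J$ has codimension at least two in $Y$.
\end{proposition}
\begin{proof}
Consider the forgetful map $\calb(E)\to Z$. Its fiber over a flag $L_\bullet$ is $\prod_a\calb(L_a/L_{a-1})$.

Suppose that $L_\bullet\notin J$, and choose $j$ such that $L_j$ is not free. Then $E/L_j$ is not free either, for otherwise $L_j$ would be a direct summand of $E$. An extension of free modules is free. Hence $L_a/L_{a-1}$ fails to be free for some $a\leq j$, and also for some $a>j$. By (\ref{eqn:convex}) the fiber over $L_\bullet$ has dimension at least $n\sum_a\binom{m_a}{2}+2$. On the other hand
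\[
\dim\calb(E)=n\binom N2=ne_2+n\sum_a\binom{m_a}{2}.
\]
Thus $\dim(Z\setminus J)\leq ne_2-2$.
\end{proof}

\subsection{The anticanonical bundle}
Let $D_j$ be the line bundle on $Z$ with fiber $\det_kL_j$. We set
\[
\cala=\bigotimes_{j=1}^{r-1}D_j^{-(m_j+m_{j+1})},
\]
and use the same letter for the pullback of $\cala$ to $Y$.

\begin{proposition}\label{prop:canonical}
There is an isomorphism $\cala|_J\cong\omega_J^{-1}$.
\end{proposition}
\begin{proof}
For a vector bundle $\cale$ on $X$ let $\cale^{[n]}$ be the vector bundle on $J$ obtained by pulling $\cale$ back along $J\times\Spec R\to X$ and pushing it forward to $J$. The filtration by powers of $t$ has $n$ successive quotients, each isomorphic to $\pi^*\cale$. So $\det\cale^{[n]}\cong\pi^*(\det\cale)^n$. We have $T_J=T_X^{[n]}$ and $L_j=S_j^{[n]}$. The assertion now follows from the usual formula $\omega_X^{-1}\cong\bigotimes_j(\det S_j)^{-(m_j+m_{j+1})}$.
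\end{proof}

\section{Weights at fixed points}\label{sec:weights}
\subsection{Small compactifications}
Let $\calm$ be a $\Gm$-linearized line bundle on a $\Gm$-variety, and let $y$ be a fixed point. We denote by $w(\calm,y)$ the integer $w$ such that $\gamma\in\Gm$ acts on the fiber $\calm_y$ by $\gamma^w$.

\begin{lemma}\label{lem:limit}
Let $\sigma$ be an invariant section of a linearized line bundle $\calm$ on a complete $\Gm$-variety. Suppose that $\sigma(y)\neq0$, and set $y_\infty=\lim_{\gamma\to\infty}\gamma y$. Then $w(\calm,y_\infty)\leq0$.
\end{lemma}
\begin{proof}
Extend the orbit map of $y$ to the affine line with coordinate $\gamma^{-1}$. The pullback of $\calm$ to this line has a generator $u$ of weight $w=w(\calm,y_\infty)$, that is, $\gamma\cdot u(x)=\gamma^wu(\gamma x)$. Write $\sigma(y)=c\,u(y)$ with $c\neq0$. Then
\[
\sigma(\gamma y)=\gamma\cdot\sigma(y)=c\,\gamma^wu(\gamma y),
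\]
and this is regular at $\gamma=\infty$ only if $w\leq0$.
\end{proof}

\begin{definition}\label{def:small}
Let $J$ be a smooth irreducible variety with a nontrivial action of $\Gm$. A \textit{small compactification of $J$ with weights at least $\delta$} is a normal projective $\Gm$-variety $Y$ with a linearized line bundle $\cala$, subject to the following conditions:

\vskip 1.5ex
\noindent
(a) $J$ is an invariant open subset of $Y$, and $Y\setminus J$ has codimension at least two.

\vskip 1ex
\noindent
(b) $\cala|_J$ is equivariantly isomorphic to $\omega_J^{-1}$.

\vskip 1ex
\noindent
(c) $w(\cala,y)\geq\delta$ at every fixed point $y$ of $Y$.
\end{definition}

\begin{note}
By (a) the sections over $J$ of a line bundle on $Y$ extend to $Y$. In particular $H^0(J,\calo_J)=k$, so that two linearizations of a line bundle on $J$ differ by a character of $\Gm$.
\end{note}

\subsection{Loop rotation}
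We return to $J=J^n(X)$. The group $\Gm$ acts on $R$ and on $E$ by $t\mapsto\gamma t$. It therefore acts on $Z$, $J$ and $Y$, and the bundles $D_j$ are linearized. The action on $J$ is nontrivial because $n\geq2$.

\begin{lemma}\label{lem:graded}
Let $L\subset R^N$ be a $\Gm$-stable submodule of dimension $nd$, and let $\rho$ be the remainder of $nd$ on division by $N$. Then the weight of $\det_kL$ exceeds the weight of $\det_kR^d$ by at most
\[
\frac{n^2d(N-d)-\rho(N-\rho)}{2N}.
\]
\end{lemma}
\begin{proof}
We have $L=\bigoplus_lU_lt^l$ with $U_0\subset\dots\subset U_{n-1}\subset k^N$. In a basis $v_1,\dots,v_N$ adapted to these subspaces $L=\bigoplus_it^{n-\nu_i}Rv_i$, where $0\leq\nu_i\leq n$ and $\sum\nu_i=nd$. The weight of $\det L$ is
\[
\sum_i\left(n\nu_i-\frac{\nu_i(\nu_i+1)}2\right)=\frac{dn(n-1)}2+\frac12\Big(dn^2-\sum_i\nu_i^2\Big).
\]
The first term on the right is the weight of $\det R^d$. The sum $\sum\nu_i^2$ is least when the $\nu_i$ differ by at most one, and its value is then $(n^2d^2+\rho(N-\rho))/N$.
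\end{proof}

\begin{definition}
Let $\rho_j$ be the remainder of $nd_j$ on division by $N$. We set
\begin{equation}\label{eqn:delta}
\delta=\frac1{2N}\Big(n(ne_3-e_1e_2)+\sum_{j=1}^{r-1}(m_j+m_{j+1})\rho_j(N-\rho_j)\Big).
\end{equation}
\end{definition}

\begin{proposition}\label{prop:weights}
For a suitable linearization of $\cala$ the variety $Y$ is a small compactification of $J^n(X)$ with weights at least $\delta$.
\end{proposition}
\begin{proof}
The property (a) is Proposition \ref{prop:boundary}. By Proposition \ref{prop:canonical} we can twist the natural linearization of $\cala$ by a character so that (b) holds.

Let $y_0\in J$ be the flag $L_j=R^{d_j}$. Its tangent space is a sum of $e_2$ copies of $R$, and $R$ has the weights $0,1,\dots,n-1$. Hence $w(\cala,y_0)=e_2n(n-1)/2$. A fixed point $y$ of $Y$ lies over a flag of $\Gm$-stable submodules. Comparing $y$ with $y_0$ by Lemma \ref{lem:graded}, we obtain
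\begin{equation}\label{eqn:lower}
w(\cala,y)\geq\frac{e_2n(n-1)}2-\sum_{j=1}^{r-1}(m_j+m_{j+1})\frac{n^2d_j(N-d_j)-\rho_j(N-\rho_j)}{2N}.
\end{equation}
Since $d_j(N-d_j)=\sum_{a\leq j<b}m_am_b$, we have
\begin{align*}
\sum_j(m_j+m_{j+1})d_j(N-d_j)&=\sum_{a<b}m_am_b\Big(m_a+m_b+2\sum_{a<c<b}m_c\Big)\\
&=(e_1e_2-3e_3)+2e_3=Ne_2-e_3.
\end{align*}
With this substitution the right hand side of (\ref{eqn:lower}) becomes $\delta$.
\end{proof}

\subsection{Conditions I and \II}
The remaining sections use the following two conditions on the pair $(X,n)$.

\vskip 2ex
\noindent
\textbf{Condition I.} The number $\delta$ is nonnegative.

\vskip 2ex
\noindent
\textbf{Condition \II.} The number $\delta$ is positive.
\vskip 2ex

The sum in (\ref{eqn:delta}) is nonnegative. Hence the condition \II\ holds whenever $r\geq3$ and $n>e_1e_2/e_3$. For complete flags we can be more precise. We set
\[
n_3=10,\quad n_4=n_5=6,\quad n_6=n_7=n_8=n_9=4,\quad n_N=3\ \ (N\geq10).
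\]

\begin{lemma}\label{lem:complete}
Let $X=\Fl_N$ with $N\geq3$, and let $g=\gcd(n,N)$. Then
\begin{equation}\label{eqn:deltafull}
12\,\delta=n(N-1)\big(n(N-2)-3N\big)+2(N^2-g^2).
\end{equation}
The condition {\rm\II} holds for all $n\geq n_N$.
\end{lemma}
\begin{proof}
Here $e_i=\binom Ni$. As $j$ runs from $0$ to $N-1$, the remainder $\rho_j$ takes each of the values $0,g,\dots,N-g$ exactly $g$ times. Thus $\sum_j\rho_j(N-\rho_j)=N(N^2-g^2)/6$, which gives (\ref{eqn:deltafull}).

It follows that $\delta>0$ if $n(N-2)>3N$. The pairs with $n\geq n_N$ which violate this inequality are
\[
(N,n)=(4,6),\ (6,4),\ (7,4),\ (8,4)\quad\mbox{and}\quad(N,3)\mbox{ with }N\geq10.
\]
The first four give $\delta=2,\,2,\,6,\,8$. For $n=3$ we have $6\delta=N^2-9N+9-g^2\geq N(N-9)$.
\end{proof}

\section{Frobenius splitting}\label{sec:splitting}
In this section $k$ has characteristic $p>0$. A variety $V$ is \textit{Frobenius split}, or simply \textit{split}, if there is an $\calo_V$-linear map $F_*\calo_V\to\calo_V$ which sends $1$ to $1$. Here $F$ is the absolute Frobenius morphism. Open subsets of split varieties are split.

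\subsection{An obstruction}
\begin{proposition}\label{prop:nosplit}
If $J$ has a small compactification with weights at least $\delta>0$, then $J$ is not split.
\end{proposition}
\begin{proof}
There is a canonical identification
\[
\Hom(F_*\calo_J,\calo_J)=H^0(J,\omega_J^{1-p}),
\]
see \cite[\S1.3]{BK}. Evaluation at $1$ gives an additive $\Gm$-invariant map
\[
\epsilon:H^0(J,\omega_J^{1-p})\longrightarrow H^0(J,\calo_J)=k
\]
such that $\epsilon(c^p\sigma)=c\,\epsilon(\sigma)$ for $c\in k$. If $\sigma$ has weight $w$ then $\gamma^w\epsilon(\sigma)^p=\epsilon(\sigma)^p$ for all $\gamma$. So $\epsilon$ vanishes on sections of nonzero weight.

Suppose that $J$ is split. The component of weight zero of a splitting is then a nonzero invariant section of $\omega_J^{1-p}$. It extends to an invariant section of $\cala^{p-1}$ on $Y$. By Lemma \ref{lem:limit} there is a fixed point $y$ with $w(\cala,y)\leq0$, which contradicts $\delta>0$.
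\end{proof}

\subsection{Flag varieties of type $A$}
\begin{theorem}\label{th:typeA}
Let $X$ be a flag variety of type $A$.

\vskip 1.5ex
\noindent
{\rm (1)} If $(X,n)$ satisfies the condition {\rm\II} then $J^n(X)$ is not split. This applies when $r\geq3$ and $n>e_1e_2/e_3$.

\vskip 1ex
\noindent
{\rm (2)} The following are equivalent: $J^n(X)$ is split for all $n$; $J^n(X)$ is split for infinitely many $n$; $X$ is a Grassmannian.
\end{theorem}
\begin{proof}
The statement (1) follows from Propositions \ref{prop:weights} and \ref{prop:nosplit}.

For (2) it remains to treat $r=2$. The inverse image of $L_1$ in $k[[t]]^N$ is a lattice. This identifies $J^n(X)$ with the $GL_N(k[[t]])$-orbit of $\operatorname{diag}(1,\dots,1,t^n,\dots,t^n)$ in the affine Grassmannian. Thus $\bar J$ is an affine Schubert variety, and such varieties are split (\cite{Mat}, \cite{Fa}).
\end{proof}

\begin{theorem}\label{th:complete}
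The variety $J^n(\Fl_N)$ is split if $N=2$ or $n\leq2$. It is not split if $N\geq3$ and $n\geq n_N$. In particular, for $N\geq10$ it is split if and only if $n\leq2$.
\end{theorem}
\begin{proof}
The case $N=2$ is a Grassmannian. The flag variety is split by \cite{MR}, and its tangent bundle is split by \cite{LT}. The second assertion follows from Lemma \ref{lem:complete} and Theorem \ref{th:typeA} (1).
\end{proof}

We have not been able to settle the finitely many remaining cases.

\vskip 2ex
\noindent
\textbf{Problem.} Decide whether $J^n(\Fl_N)$ is split for the $17$ pairs with $3\leq N\leq9$ and $3\leq n<n_N$.

\subsection{Other types}
Let $G$ be a simple algebraic group with Borel subgroup $B$. Parabolic subgroups are assumed to be reduced and to contain $B$.

\begin{lemma}\label{lem:levi}
Let $P$ be a parabolic subgroup and $L$ a standard Levi subgroup. If $J^n(G/P)$ is split then so is $J^n(L/(L\cap P))$.
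\end{lemma}
\begin{proof}
Let $Q^-$ be the subgroup generated by $L$ and the opposite Borel subgroup. The $Q^-$-orbit $U$ of the base point of $G/P$ is open. The projection $Q^-\to L$ induces a retraction of $U$ onto $L/(L\cap P)$. Passing to jets, we get a retraction $f$ of the split variety $V=J^n(U)$ onto $V'=J^n(L/(L\cap P))$. Then
\[
F_*\calo_{V'}\longrightarrow f_*F_*\calo_V\longrightarrow f_*\calo_V\longrightarrow\calo_{V'}
\]
is a splitting of $V'$. Here the middle map is a splitting of $V$, and the last map is the restriction to $V'$.
\end{proof}

\begin{proposition}\label{prop:sp4}
The variety $J^n(Sp_4/B)$ is not split for $n\geq9$.
\end{proposition}
\begin{proof}
Form $Z$ for $(m_1,m_2,m_3)=(1,1,2)$. Let $Z'\subset Z$ be the closed set on which $L_2$ is isotropic for the $R$-valued symplectic form on $R^4$. Then $J'=J^n(Sp_4/B)$ is the open subset of $Z'$ on which $L_1$ and $L_2$ are free. It has dimension $4n$.

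We claim that $\dim(Z'\setminus J')\leq4n-2$. The inverse image of $L_2$ in $k[[t]]^4$ is a point of the affine Grassmannian of $GSp_4$. By the Cartan decomposition $L_2$ has Jordan type $(n-a,n-b,b,a)$ with $0\leq a\leq b\leq n/2$, and the $L_2$ of a given type form one orbit. The dimension of this orbit is the sum of the values of the four positive roots, namely
\[
(b-a)+(n-2b)+(n-a-b)+(n-2a)=3n-4a-2b.
\]
Moreover $\dim\calb(L_2)=n+b+3a$.

If $L_2$ is not free then $a+b\geq1$, and one of $L_1$ and $L_2/L_1$ is not free. By (\ref{eqn:convex}) the map from $\calb(L_2)$ onto the variety of choices of $L_1$ has only fibers of positive dimension. These flags therefore form a set of dimension at most
\[
(3n-4a-2b)+(n+b+3a-1)\leq4n-2.
\]
If $L_2$ is free, the choices of a non-free $L_1$ have dimension at most $n-2$, by Proposition \ref{prop:boundary} for $\Fl_2$. This proves the claim.

The anticanonical bundle of $Sp_4/B$ is $(\det S_1)^{-2}\otimes(\det S_2)^{-2}$. As in Proposition \ref{prop:canonical} we get $\omega_{J'}^{-1}\cong D_1^{-2}\otimes D_2^{-2}$. Its weight at a constant flag is $2n(n-1)$. By Lemma \ref{lem:graded} the normalized closure of $J'$ is a small compactification with weights at least
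\[
2n(n-1)-2\cdot\frac{3n^2}8-2\cdot\frac{4n^2}8=\frac{n(n-8)}4.
\]
Now apply Proposition \ref{prop:nosplit}.
\end{proof}

\begin{theorem}\label{th:other}
{\rm (1)} If $G$ is not of type $A_1$ or $G_2$, then $J^n(G/B)$ is not split for any $n\geq10$.

\vskip 1ex
\noindent
{\rm (2)} If $G$ has rank at least $10$, then $J^n(G/B)$ is not split for any $n\geq3$.

\vskip 1ex
\noindent
{\rm (3)} If $G$ is simply laced and $P$ is a proper parabolic subgroup which is not maximal, then $J^n(G/P)$ is split for only finitely many $n$.
\end{theorem}
\begin{proof}
In (1) the group is of type $B_2$ or has a Levi subgroup of type $A_2$. In (2) it has a Levi subgroup of type $A_9$. So both statements follow from Theorem \ref{th:complete}, Lemma \ref{lem:levi} and Proposition \ref{prop:sp4}.

In (3) at least two simple roots lie outside the Levi subgroup of $P$. The path joining two such roots in the Dynkin diagram defines a Levi subgroup $L$ of type $A$. The flag variety $L/(L\cap P)$ has $r\geq3$, and we conclude by Theorem \ref{th:typeA} and Lemma \ref{lem:levi}.
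\end{proof}

\section{Singularities of the compactification}\label{sec:sing}
From now on $k=\mathbb{C}$, except in Corollary \ref{cor:bala}.

\subsection{Discrepancies}
Let $Y$ be a normal variety with $K_Y$ Cartier. Let $f:\tilde Y\to Y$ be a log resolution, and write $K_{\tilde Y}=f^*K_Y+\sum_i\alpha_iT_i$ with exceptional divisors $T_i$. We need two known facts.

\begin{proposition}\label{prop:known}
{\rm (1)} If $Y$ has rational singularities then $f_*\omega_{\tilde Y}=\omega_Y$, and hence all $\alpha_i\geq0$ {\rm(\cite[\S5.1]{KM})}.

\vskip 1ex
\noindent
{\rm (2)} If $Y$ is Du Bois then it is log canonical, that is, all $\alpha_i\geq-1$ {\rm(\cite[Theorem 3.6]{Ko})}.
\end{proposition}

\begin{proposition}\label{prop:discrepancy}
Let $Y$ be a small compactification of $J$ with weights at least $\delta$. If $\delta\geq0$ then $Y$ does not have rational singularities. If $\delta>0$ then $Y$ is neither log canonical nor Du Bois.
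\end{proposition}
\begin{proof}
The reflexive sheaves $\omega_Y$ and $\cala^{-1}$ agree on $J$, and so on $Y$. Thus $K_Y$ is Cartier. Choose an equivariant log resolution $f$ which is an isomorphism over $J$, such that $T=\tilde Y\setminus J=\sum T_i$ is a divisor with simple normal crossings. The isomorphism in Definition \ref{def:small} (b) is an invariant rational section $\sigma$ of $\omega_{\tilde Y}\otimes f^*\cala$. Its divisor is $\sum\alpha_iT_i$.

Let $y$ be a general point of $J$, and let $y_\infty\in\tilde Y$ be the limit of $\gamma y$ as $\gamma\to\infty$. Then $y$ lies in the open cell of the Bia\l ynicki-Birula decomposition \cite{BB}. So all the weights of the tangent space at $y_\infty$ are nonpositive. At least one is negative, since the action is nontrivial. It follows that $w(\omega_{\tilde Y},y_\infty)>0$.

Each $T_i$ is invariant. The normal lines of those $T_i$ which pass through $y_\infty$ account for some of the tangent weights, and $w(\omega_{\tilde Y}(T),y_\infty)$ is minus the sum of the others. Hence $w(\omega_{\tilde Y}(T),y_\infty)\geq0$.

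If all $\alpha_i\geq0$ then $\sigma$ is regular. Lemma \ref{lem:limit} gives
\[
0\geq w(\omega_{\tilde Y},y_\infty)+w(\cala,f(y_\infty))>\delta.
\]
If all $\alpha_i\geq-1$ then $\sigma$ is a regular section of $\omega_{\tilde Y}(T)\otimes f^*\cala$, and the same lemma gives $0\geq\delta$. Both assertions now follow from Proposition \ref{prop:known}.
\end{proof}

\subsection{Steinberg varieties}
\begin{theorem}\label{th:sing}
Let $X$ be a flag variety of type $A$, and let $Y_n$ be the normalization of the closure of $J^n(X)$ in the Steinberg variety.

\vskip 1.5ex
\noindent
{\rm (1)} Under the condition {\rm I} the variety $Y_n$ does not have rational singularities.

\vskip 1ex
\noindent
{\rm (2)} Under the condition {\rm\II} the variety $Y_n$ is neither log canonical nor Du Bois.

\vskip 1ex
\noindent
{\rm (3)} All the $Y_n$ have rational singularities if and only if $X$ is a Grassmannian.
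\end{theorem}
\begin{proof}
The statements (1) and (2) follow from Propositions \ref{prop:weights} and \ref{prop:discrepancy}. If $X$ is a Grassmannian then $\bar J$ is an affine Schubert variety, which is normal and has rational singularities (\cite{Mat}, \cite{Fa}). Otherwise the condition \II\ holds for large $n$.
\end{proof}

\section{Springer fibers and nilpotent varieties}\label{sec:springer}
In this section $X=\Fl_N$ and $E=R^N$.

\subsection{The Bala--Carter component}
Over $J$ the modules $L_{j+1}/L_j$ are cyclic. So a flag in $J$ has exactly one refinement in $\calb(E)$, namely
\[
F_{jn+l}=L_j+t^{n-l}L_{j+1}\qquad(0\leq l\leq n).
\]
This formula identifies $J$ with an open subvariety of $\calb(E)$. Its closure $K$ is an irreducible component. The centralizer $GL_N(R)$ of $t$ acts on $K$ with the dense orbit $J$. Theorem \ref{th:complete} gives:

\begin{corollary}\label{cor:bala}
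Let $k$ have positive characteristic, and let $N\geq3$ and $n\geq n_N$. Then none of $\calb(E)$, $K$ and the normalization of $K$ is split. This happens already for the three-column Jordan type $(3^{10})$.
\end{corollary}

\subsection{Submodules of injective modules}
We recall the description of Spaltenstein varieties by preprojective algebras. It is due to Lusztig \cite{Lu} and Maffei \cite{Maf} (cf.~\cite{ST}). We give it with proofs, in the explicit form which is needed below.

\begin{definition}
Let $V_1,\dots,V_{s-1}$ be finite dimensional vector spaces, and set $V_0=V_s=0$. \textit{Lusztig's nilpotent variety} $\Lambda(V)$ consists of the collections of linear maps $a:V_i\to V_{i+1}$ and $b:V_{i+1}\to V_i$ such that $ab=ba$ on every $V_i$. We denote this endomorphism by $t$. The group $G_V=\prod_iGL(V_i)$ acts on $\Lambda(V)$. The points of $\Lambda(V)$ are modules over the preprojective algebra $\Pi$ of type $A_{s-1}$.
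\end{definition}

On $V_i$ we have $t^i=a^ib^i=0$ and $t^{s-i}=b^{s-i}a^{s-i}=0$.

Given vector spaces $W_1,\dots,W_{s-1}$, we set
\[
Q=\bigoplus_{c=1}^{s-1}W_c\otimes k[t]/(t^{s-c}),\qquad I_i=\ker(t^i:Q\to Q)/t^{s-i}Q.
\]
Then $I=\bigoplus I_i$ is a $\Pi$-module, with $a$ induced by the identity of $Q$ and $b$ induced by $t$. A flag $0=F_0\subset\dots\subset F_s=Q$ with $tF_i\subset F_{i-1}$ satisfies $t^{s-i}Q\subset F_i\subset\ker t^i$. The assignment $F_\bullet\mapsto(F_i/t^{s-i}Q)_i$ identifies such flags with submodules of $I$. Hence the submodules with the dimension vector of $V$, if there are any, form a Spaltenstein variety. We denote it by $\cals(V,W)$.

\begin{lemma}\label{lem:injective}
Let $M\in\Lambda(V)$ and $H=\bigoplus_c\Hom(V_c,W_c)$. For $\varphi\in\Hom_\Pi(M,I)$ let $\lambda_c:V_c\to W_c$ be the coefficient of $t^{s-c-1}$ in the $c$-th summand of $\varphi_c$. Then $\varphi\mapsto(\lambda_c)_c$ is a bijection onto $H$, and its inverse depends polynomially on $M$.
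\end{lemma}
\begin{proof}
We may assume that $Q=k[t]/(t^h)$ with $h=s-c$. Then $I_i$ has the basis
\[
t^q,\qquad\max(0,h-i)\leq q<\min(h,s-i).
\]
The maps $a^{c-i}:I_i\to I_c$ for $i\leq c$, and $b^{i-c}:I_i\to I_c$ for $i\geq c$, are injective. So $\varphi$ is determined by $\varphi_c$. As $\varphi_c$ commutes with $t$, it is determined by $\lambda=\lambda_c$.

Conversely, given $\lambda$, we set for $v\in V_i$
\[
\varphi_i(v)=
\begin{cases}
\sum_{q\geq0}\lambda(t^qa^{c-i}v)\,t^{h-1-q}&\quad(i\leq c),\\[1ex]
\sum_{q\geq0}\lambda(t^qb^{i-c}v)\,t^{s-i-1-q}&\quad(i\geq c).
\end{cases}
\]
Only the terms with $q<\min(i,s-i,c,h)$ are nonzero, so that $\varphi_i(v)\in I_i$. For $i<c$ the relation $\varphi_{i+1}a=a\varphi_i$ is immediate. The relation $\varphi_ib=b\varphi_{i+1}$ follows from $ab=t$ by a shift of $q$, since $t^h=0$. For $i\geq c$ the relation for $b$ is immediate. The relation for $a$ follows from $ba=t$ by a shift of $q$, since $t^{s-i-1}=0$ in $I_{i+1}$.
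\end{proof}

Thus $\Lambda(V)\times H$ parametrizes the pairs $(M,\varphi)$. The open subset on which $\varphi$ is injective is the frame bundle of the tautological submodule on $\cals(V,W)$. Since $G_V$ is connected we get:

\begin{corollary}\label{cor:bundle}
For every component $C$ of $\Lambda(V)$ the open subset of $C\times H$ on which $\varphi$ is injective is either empty or a principal $G_V$-bundle over a component of $\cals(V,W)$. Every component of $\cals(V,W)$ arises in this way.
\end{corollary}

\subsection{Singularities of normalizations}
We use the following descent theorem. Let $A\subset A'$ be finitely generated $\mathbb{C}$-algebras such that $A$ is a direct summand of $A'$ as an $A$-module. If $A'$ has rational singularities then so has $A$ (Boutot \cite{Bo}). If $A'$ is Du Bois then so is $A$ (Godfrey and Murayama \cite{GM}). Both properties also pass in either direction along smooth surjective morphisms.

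Take $s=nN$ and $Q=E$. Choose $V$ with $\dim V_i=i-\dim t^{s-i}E$, so that $\cals(V,W)=\calb(E)$. Let $C$ be the component of $\Lambda(V)$ which corresponds to $K$, and let $\hat C$ be its normalization.

\begin{theorem}\label{th:springer}
Suppose that $(\Fl_N,n)$ satisfies the condition {\rm I}.

\vskip 1.5ex
\noindent
{\rm (1)} The component $C$ has a dense $G_V$-orbit.

\vskip 1ex
\noindent
{\rm (2)} The normalization $\hat C$ does not have rational singularities. Under the condition {\rm\II} it is not Du Bois.

\vskip 1ex
\noindent
{\rm (3)} Let $Q'=\bigoplus_cV_c\otimes k[t]/(t^{s-c})$. The Springer fiber $\calb(Q')$ has a component whose normalization does not have rational singularities, and under the condition {\rm\II} is not Du Bois.
\end{theorem}
\begin{proof}
Let $U\subset C\times H$ be the inverse image of $J\subset K$. It is a dense open subset, and a principal $G_V$-bundle over $J$.

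(1) The group $GL_N(R)$ acts on $I$ by automorphisms and is transitive on $J$. So all the modules $M$ which occur in $U$ are isomorphic. They form a dense subset of $C$.

(2) Since $U$ is smooth, it is also a dense open subset of $\hat C\times H$. For $1\leq j\leq N-1$ we have $I_{jn}=E$ and $\dim V_{jn}=jn$. Let $\Omega\subset\hat C\times H$ be the open set on which the maps $\varphi_{jn}:V_{jn}\to E$ are injective for all these $j$. Their images are nested and stable under $t$, because $\varphi$ commutes with $a$ and $b$. We obtain a $G_V$-invariant morphism $\Omega\to Z$, which extends $U\to J$. It maps dominantly to $\bar J$. As $\Omega$ is normal, it lifts to a morphism $\psi:\Omega\to Y$.

Choose one Pl\"ucker coordinate of $L_j$ for each $j$, and let $Y_0\subset Y$ be the set on which none of them vanishes. The sets $Y_0$ form an affine open cover of $Y$. The inverse image $\Omega_0=\psi^{-1}(Y_0)$ is the subset of the affine variety $\hat C\times H$ on which a product of minors of the $\varphi_{jn}$ is nonzero. So it is affine.

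Consider a $G_V$-invariant regular function on $\Omega_0$. Its restriction to $U\cap\Omega_0$ descends to $J\cap Y_0$, and then extends to $Y_0$ by Proposition \ref{prop:boundary}. Therefore
\[
\calo(Y_0)=\calo(\Omega_0)^{G_V},
\]
and this is a direct summand of $\calo(\Omega_0)$ since $G_V$ is reductive. If $\hat C$ had rational singularities, or were Du Bois, the descent theorem would give the same property for $Y$. Thus (2) follows from Theorem \ref{th:sing}.

(3) Apply Corollary \ref{cor:bundle} with $W'=V$ in place of $W$, and write $H'$ for the corresponding vector space. If every $\lambda_c$ is the identity then $\varphi$ is injective, whatever the module $M$. Hence the open set $U'\subset C\times H'$ on which $\varphi$ is injective maps smoothly onto $C$. It is also a principal bundle over a component $K'$ of a Spaltenstein variety $\cals(Q',a')$.

Let $K''$ be the variety of complete flags which refine a flag in $K'$. It is an irreducible closed subset of $\calb(Q')$. It is a bundle over $K'$ whose fiber is a product of flag varieties, of dimension $\sum_i\binom{a'_i}{2}$. By Proposition \ref{prop:spal} (2) we have $\dim K''=\dim\calb(Q')$, so that $K''$ is a component of $\calb(Q')$. The three morphisms
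\[
C\longleftarrow U'\longrightarrow K'\longleftarrow K''
\]
are smooth and surjective. Normalization commutes with smooth base change, so (3) follows from (2).
\end{proof}

\appendix
\section{Appendix}
\subsection{Examples}
\begin{example}(Complete flags)
The formula (\ref{eqn:deltafull}) gives the following least values of $n\geq2$ for the two conditions. Each condition also holds for all larger $n$.
\[
\begin{array}{c|cccccccc}
N&3&4&5&6&7&8&9&\geq10\\ \hline
\mbox{Condition I}&8&5&4&4&4&3&3&3\\
\mbox{Condition \II}&10&6&6&4&4&4&4&3
\end{array}
\]
For $n=2$ the formula gives $\delta=-\lfloor N/2\rfloor$, in agreement with the splitting constructed in \cite{LT}. Corollary \ref{cor:bala} applies to the Jordan types $(6^4)$ and $(4^6)$ in $\mathfrak{sl}_{24}$.
\end{example}

\begin{example}(An explicit nilpotent variety)
Let $N=4$ and $n=6$, so that $\delta=2$ and $s=24$. The component $C$ of Theorem \ref{th:springer} belongs to the nilpotent variety of type $A_{23}$ with dimension vector
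\[
(1,2,\dots,17,18,15,12,9,6,3).
\]
It is the closure of one orbit, and its normalization is not Du Bois. The module $Q'$ has dimension $\sum_c(24-c)\dim V_c=2160$.
\end{example}

\end{document}
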